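\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Essential Dimension, Commutators and $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that over any base field of characteristic $p$, central simple algebras of degree $p^{\ell m}$ and exponent $p^m$ have essential $p$-dimension at least $\ell+1$. This contains the lower bound of Chapman and McKinnie. The proof is a commutator computation inside one explicit valued division algebra, and it uses only textbook facts on simple algebras and discrete valuations.
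\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\mathcal F$ a functor from field extensions of $k$ to sets. The essential dimension $\ed_{\mathcal F}(x)$ of $x\in\mathcal F(F)$ is the least transcendence degree over $k$ of an intermediate field $k\subseteq E\subseteq F$ such that $x$ comes from $\mathcal F(E)$. Minimizing $\ed_{\mathcal F}(x_L)$ over the finite extensions $L/F$ of degree prime to $p$ gives the essential $p$-dimension $\ed_{\mathcal F}(x;p)$, whose supremum over all $F$ and $x$ is written $\ed(\mathcal F;p)$.

Suppose $\operatorname{char}(k)=p$, and write $\Alg_{p^n,p^m}(F)$ for the set of isomorphism classes of central simple $F$-algebras of degree $p^n$ whose exponent divides $p^m$. Baek \cite{Baek11} obtained the lower bound $3$ for the essential $p$-dimension of this functor when $n>m$. McKinnie \cite{McK17} proved $\ed(\Alg_{p^\ell,p};p)\geq \ell+1$ for algebraically closed $k$ by developing residue techniques in Kato--Milne cohomology. Chapman and McKinnie \cite[Theorem 5.4]{CM20} then proved
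\[
\ed(\Alg_{p^{\ell m},p^m};p)\geq \ell+1-r \qquad (\ell\geq 2,\ m\geq 1),
\]
where $r$ is the $p$-rank of $k$. Their deduction is brief, but it depends on Karpenko's indecomposable algebras \cite{Kar95}, and thus on the Chow groups of Severi--Brauer varieties. It also needs a separate argument for $\Alg_{4,2}$. Recently Baek \cite{Baek26} determined $\ed(\Alg_{p^n,p^m};p)$ for $n\geq 2$: it is $p^{2n-2}+p^{n-m}$, except for $(p,m)=(2,1)$, where it is $2^{2n-4}+2^{n-1}$. This much stronger theorem is proved by specializing Brauer classes to torsors under tori and applying the formula of L\"otscher, MacDonald, Meyer and Reichstein for the essential $p$-dimension of a torus.

Our purpose is to prove $\ed(\Alg_{p^{\ell m},p^m};p)\geq \ell+1$ for all $k$ and all $\ell,m\geq 1$ without any of these tools (Theorem \ref{main}). As in \cite{CM20}, we start from the fact that a division algebra of exponent $p$ over a field of $p$-rank $s$ has degree at most $p^s$. This alone gives the bound $\ell$. To gain one more, we show that over a complete field the degree $p^s$ cannot be attained if the algebra has a discrete valuation for which all elements commute to leading order (Proposition \ref{bound}). Such a valuation is easy to write down (Proposition \ref{example}), and every descent of the algebra inherits it by restriction.

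The algebra we use is a scalar extension of the generic sum of symbols studied in \cite{McK17}, and the reduction from exponent $p^m$ to exponent $p$ is borrowed from \cite[Theorem 6.1]{CM20}. No result of these two papers is assumed.

\section{Preliminaries}

All fields have characteristic $p$, and all algebras are finite-dimensional over their centers. We write $[a,b]=ab-ba=(\ad a)(b)$. Since left and right multiplication by $a$ commute, $\ad(a^p)=(\ad a)^p$. For $a\in F$ and $b\in F^\times$, the symbol $[a,b)_F$ is the central simple $F$-algebra of degree $p$ with generators $\theta,\eta$ and relations
\[
\theta^p-\theta=a,\qquad \eta^p=b,\qquad \eta\theta\eta^{-1}=\theta+1.
\]
The $p^m$-torsion subgroup of $\Br(F)$ is denoted by $\Br_{p^m}(F)$.

We need four classical facts (see \cite{Alb39}, \cite{GS17} and, for the last one, \cite{Witt37}). Here $D$ is a central division algebra over a field $E$.
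\begin{enumerate}
\item[(A)] If a finite extension $K/E$ splits $D$, then $\deg D\leq [K:E]$. In the case of equality, $K$ embeds over $E$ in $D$ as a subfield equal to its own centralizer.
\item[(B)] The field $E^{1/p}$ splits every class in $\Br_p(E)$, because the Frobenius map induces multiplication by $p$ on $\Br(E)$.
\item[(C)] For every $E$-derivation $\partial$ of a field $K$ with $E\subseteq K\subseteq D$, there is $z\in D$ such that $[z,c]=\partial c$ for all $c\in K$.
\item[(D)] The class of $[a,b)_E$ is $p^{m-1}$ times the class of an algebra of degree $p^m$, namely the cyclic algebra $[(a,0,\dots,0),b)_E$ given by a Witt vector of length $m$.
\end{enumerate}
Fact (C) is the Skolem--Noether theorem for derivations. Indeed, the usual Skolem--Noether theorem gives $U\in \operatorname{GL}_2(D)$ with $\left(\begin{smallmatrix}c&\partial c\\0&c\end{smallmatrix}\right)U=Uc$ for all $c\in K$, and one takes $z=ab^{-1}$ for a column $\left(\begin{smallmatrix}a\\ b\end{smallmatrix}\right)$ of $U$ with $b\neq 0$.

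A \emph{valuation} on a division ring $D$ will mean a homomorphism $v\colon D^\times\to\mathbb Z$, extended by $v(0)=\infty$, such that $v(a+b)\geq\min(v(a),v(b))$. It need not be surjective, and it may be trivial. We call $v$ \emph{almost commutative} if
\[
v([a,b])>v(a)+v(b)\qquad\text{for all } a,b\in D^\times.
\]

Elements $b_1,\dots,b_s$ form a \emph{$p$-basis} of a field $E$ if the monomials $b^I=b_1^{I_1}\cdots b_s^{I_s}$, for $I\in\{0,\dots,p-1\}^s$, form a basis of $E$ over $E^p$. The number $s$ is then the \emph{$p$-rank} of $E$. Given a valuation $v$ on $E$, we call the $p$-basis \emph{orthogonal} if
\[
v\Big(\sum_I c_I^p\,b^I\Big)=\min_I v(c_I^p\,b^I)\qquad\text{for all } c_I\in E.
\]

\section{Commutators and $p$-rank}

\begin{prop}\label{example}
Let $k$ be a perfect field, $\kappa=k(x_1,y_1,\dots,x_\ell,y_\ell)$ a rational function field, $F=\kappa(\!(t)\!)$, and
\[
D=[x_1t^{-p},y_1)_F\otimes\dots\otimes[x_\ell t^{-p},y_\ell)_F .
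\]
For every finite extension $L/F$ of degree prime to $p$, the algebra $D_L$ is a division algebra, and the discrete valuation of $L$ extends to an almost commutative valuation on $D_L$.
\end{prop}

\begin{proof}
The field $L$ is complete and discretely valued, and the degree over $\kappa$ of its residue field $\overline L$ divides $[L:F]$ \cite[Chapter II, \S2]{Ser79}. Let $\mathcal O$ be its valuation ring and $\pi$ a uniformizer. Let $\theta_i,\eta_i$ be the generators of the $i$th symbol, and put $\xi_i=t\theta_i$. Then
\[
\xi_i^p=x_i+t^{p-1}\xi_i,\qquad \eta_i^p=y_i,\qquad [\eta_i,\xi_i]=t\eta_i,
\]
and generators with different indices commute. Hence the $\mathcal O$-span $\Lambda$ of the $L$-basis $\{\xi^I\eta^J : I,J\in\{0,\dots,p-1\}^\ell\}$ of $D_L$ is a ring. Since $t\in\pi\mathcal O$, the same relations give
\[
\Lambda/\pi\Lambda\cong \overline L\otimes_\kappa\kappa^{1/p}.
\]
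This is a field, because the two factors have coprime degrees over $\kappa$.

For nonzero $a\in D_L$, let $v(a)$ be the largest integer $n$ with $a\in\pi^n\Lambda$. As $\Lambda/\pi\Lambda$ has no zero divisors, neither does $D_L$, and $v(ab)=v(a)+v(b)$. Thus $D_L$ is a division algebra and $v$ is a valuation. It is almost commutative because $\Lambda/\pi\Lambda$ is commutative.
\end{proof}

\begin{prop}\label{bound}
Let $D$ be a central division algebra of exponent $p$ over $E$ with an almost commutative valuation $v$. If $E$ has a $p$-basis $b_1,\dots,b_s$ which is orthogonal for $v$, then $\deg D<p^s$.
\end{prop}

\begin{proof}
By (A) and (B) we have $1<\deg D\leq [E^{1/p}:E]=p^s$. Suppose $\deg D=p^s$. Then $K=E^{1/p}$ is a subfield of $D$ equal to its own centralizer. Put $\beta_i=b_i^{1/p}$. Each $f\in K$ is uniquely a sum $\sum_I f_I\beta^I$ with $f_I\in E$, and taking $p$th powers shows that $v(f)=\min_I v(f_I\beta^I)$. Let $\partial_i=\beta_i\,\partial/\partial\beta_i$ be the $E$-derivation of $K$ that multiplies $\beta^I$ by $I_i$. These derivations commute and satisfy $\partial_i^p=\partial_i$. Writing $f_0\in E$ for the constant term of $f$, we have
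\begin{equation}\label{der}
\min_j v(\partial_jf)=v(f-f_0)\geq v(f)\qquad\text{for all } f\in K.
\end{equation}

By (C), each $\partial_i$ is the restriction of $\ad z_i$ for some $z_i\in D$. Every such $z_i$ has negative value, since
\[
v(\beta_i)=v([z_i,\beta_i])>v(z_i)+v(\beta_i).
\]
The values are integers, so we may choose each $z_i$ with $v(z_i)$ as large as possible. Renumber so that $\mu=v(z_1)$ is the smallest of these $s$ values, and put $z=z_1$. We will find $c\in K$ with $v(z-c)>\mu$. This is a contradiction, because $z-c$ also induces $\partial_1$.

The elements $f=z^p-z$ and $g_j=[z,z_j]$ induce on $K$ the derivations $\partial_1^p-\partial_1=0$ and $[\partial_1,\partial_j]=0$, so they belong to $K$. Since $\mu<0$ and $v$ is almost commutative,
\[
v(f)=p\mu\qquad\text{and}\qquad v(g_j)>2\mu\geq p\mu.
\]
Moreover,
\[
\partial_jf=[z_j,z^p-z]=g_j-(\ad z)^p(z_j)=g_j-\partial_1^{p-1}g_j .
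\]
By \eqref{der}, $\partial_1$ does not lower values, so $v(\partial_jf)>p\mu$ for all $j$. By \eqref{der} again, $v(f-f_0)>p\mu$. In particular, $c=f_0^{1/p}\in K$ has value $\mu$.

Now expand $(z-c)^p$ into words of length $p$ in $z$ and $c$. Exchanging two adjacent letters changes a word by an element of value greater than $p\mu$. Modulo such elements, therefore,
\[
(z-c)^p\equiv z^p-c^p=z+(f-f_0)\equiv 0 .
\]
Hence $v(z-c)>\mu$, as required.
\end{proof}

\begin{rem}
Studying an algebra through the derivations of a purely inseparable maximal subfield is an idea of Jacobson and Hochschild (see \cite{Hoch55}), and the passage from $z$ to $z-c$ imitates the classical reduction of an Artin--Schreier equation over a local field. Related period--index bounds over Laurent series and henselian fields are obtained by other methods in \cite{Zhe04} and in \cite[Theorem 1.1]{Zhao24}, which extends a theorem of Kato. Almost commutativity cannot be dropped from Proposition \ref{bound}: the division algebra $[1,u)$ over $\mathbb F_p(\!(u)\!)$ has degree $p$, while $s=1$.
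\end{rem}

\section{The $\Br_{p^m}$ Functor}

A descent of $A\in\Alg_{p^n,p^m}(F)$ gives a descent of its class $[A]\in\Br_{p^m}(F)$, so
\begin{equation}\label{compare}
\ed(\Alg_{p^n,p^m};p)\geq \ed_{\Br_{p^m}}([A];p).
\end{equation}
The next lemma allows us to apply Proposition \ref{bound} to a field of definition of $[A]$.

\begin{lem}\label{basis}
Let $k$ be a perfect field, $E/k$ an extension of finite transcendence degree $d$, and $v$ a valuation on $E$ which is trivial on $k$. Then the completion $\widehat E$ has an orthogonal $p$-basis with at most $d$ elements.
\end{lem}

\begin{proof}
Recall that the $p$-rank of an extension of $k$ is at most its transcendence degree. Indeed, the two agree for rational function fields and are unchanged by finite extensions, and any finite $p$-independent set stays $p$-independent in the subfield it generates over $k$.

If $v$ is trivial, then $\widehat E=E$ and every $p$-basis is orthogonal. Otherwise $\widehat E\cong\overline E(\!(u)\!)$, where $\overline E$ is the residue field \cite[Chapter II, \S4]{Ser79}. A uniformizer of $E$ and lifts of algebraically independent elements of $\overline E$ are together algebraically independent over $k$, so $\trdeg_k\overline E\leq d-1$. Hence $\overline E$ has a $p$-basis with at most $d-1$ elements. Comparing coefficients of Laurent series shows that adding $u$ to it gives an orthogonal $p$-basis of $\overline E(\!(u)\!)$.
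\end{proof}

\begin{thm}\label{main}
Let $k$ be any field of characteristic $p>0$, and let $\ell,m\geq 1$. There is a central simple algebra $A$ of degree $p^{\ell m}$ and exponent $p^m$ over an extension of $k$ such that $\ed_{\Br_{p^m}}([A];p)\geq\ell+1$. Consequently,
\[
\ed(\Alg_{p^{\ell m},p^m};p)\geq \ell+1 .
\]
\end{thm}

\begin{proof}
Let $F$ and $D$ be as in Proposition \ref{example}, constructed over an algebraic closure $k'$ of $k$. By (D), there is a tensor product $A$ of $\ell$ cyclic $F$-algebras of degree $p^m$ with $p^{m-1}[A]=[D]$. Its degree is $p^{\ell m}$, and its exponent is $p^m$ because $D$ has exponent $p$.

Suppose there are a finite extension $L/F$ of degree prime to $p$, a field $k\subseteq E\subseteq L$ with $\trdeg_kE\leq\ell$, and a class $\alpha\in\Br_{p^m}(E)$ with $\alpha_L=[A_L]$. Replacing $E$ by $Ek'$, we may assume that $k'\subseteq E$. As $L$ is complete, it contains the completion $\widehat E$ of $E$ for the restricted valuation. By Lemma \ref{basis}, applied over $k'$, the field $\widehat E$ has an orthogonal $p$-basis with $s\leq\ell$ elements.

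Let $D_0$ be the central division $\widehat E$-algebra with class $p^{m-1}\alpha_{\widehat E}\in\Br_p(\widehat E)$. Then $D_0\otimes L$ is Brauer equivalent to $D_L$, which is a division algebra by Proposition \ref{example}. Together with (A) and (B), this gives
\[
p^\ell=\deg D_L\leq\deg D_0\leq p^s\leq p^\ell .
\]
Hence $\deg D_0=p^s$ and $D_0\otimes L\cong D_L$. In particular, $D_0$ has exponent $p$ and is an $\widehat E$-subalgebra of $D_L$, so it inherits the almost commutative valuation of $D_L$. This contradicts Proposition \ref{bound}. Therefore $\ed_{\Br_{p^m}}([A];p)\geq\ell+1$, and the last assertion follows from \eqref{compare}.
\end{proof}

Theorem \ref{main} gives \cite[Theorem 5.4]{CM20} in all cases, including $\Alg_{4,2}$, and with no loss from the $p$-rank of $k$. For algebraically closed $k$, it also reproves the lower bound $\ell+1$ for the essential $p$-dimension of tensor products of $\ell$ cyclic algebras of degree $p^m$. For those algebras $\ell+1$ is the exact value \cite[Section 6]{CM25}, so they cannot yield the larger values found in \cite{Baek26}.

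\end{document}
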